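# Unitary periods of the irreducible representations of $\mathrm{GL}_n(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Résumé.** Feigon, Lapid et Offen ont donné une condition nécessaire pour qu'une représentation irréductible de $\mathrm{GL}_n(\mathbb C)$ soit distinguée par $\mathrm U(p,q)$, et ont conjecturé qu'elle est suffisante. Nous montrons que la conjecture vaut pour $\mathrm U(p,q)$ si et seulement si ce groupe est quasi-déployé ou compact, et qu'elle vaut pour toute signature lorsque le caractère infinitésimal est régulier.

**Abstract.** Feigon, Lapid and Offen gave a necessary condition for an irreducible representation of $\mathrm{GL}_n(\mathbb C)$ to be distinguished by $\mathrm U(p,q)$, and conjectured that it is sufficient. We show that the conjecture holds for $\mathrm U(p,q)$ if and only if this group is quasi-split or compact, and that it holds for every signature when the infinitesimal character is regular. In particular, an irreducible representation is distinguished by the quasi-split unitary group exactly when it is a base change. The proof computes the Hodge weights of the periods of standard modules in terms of the $\theta$-length of involutions.

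## 1. Introduction

Jacquet showed that a cuspidal automorphic representation of $\mathrm{GL}_n$ over a quadratic extension is a base change if and only if it has a non-zero period over the quasi-split unitary group [Ja]. The corresponding local problem is to decide which irreducible representations carry a non-zero linear form invariant under a given unitary group. It was studied in depth by Feigon, Lapid and Offen [FLO]. For generic representations over a $p$-adic field, the computation of the multiplicities was completed by Beuzart-Plessis [BP]. This article treats the extension $\mathbb C/\mathbb R$ and arbitrary irreducible representations.

Let $G=\mathrm{GL}_n(\mathbb C)$ and $p+q=n$. For a smooth admissible Fréchet representation $\pi$ of $G$ of moderate growth, let $m_{p,q}(\pi)$ be the dimension of the space of continuous $\mathrm U(p,q)$-invariant linear forms on $\pi$. We call these forms *periods*, and say that $\pi$ is *distinguished* by $\mathrm U(p,q)$ if $m_{p,q}(\pi)\neq0$.

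The Langlands parameter of an irreducible $\pi$ is a multiset of $n$ characters of $\mathbb C^\times$. Put $\chi^c(z)=\chi(\bar z)$. We say that $\pi$ is *Galois invariant* if its parameter is stable under $\chi\mapsto\chi^c$. This is the same as being a base change from $\mathrm{GL}_n(\mathbb R)$. To such a $\pi$ we attach two integers, both congruent to $n$ modulo $2$:

- $f(\pi)$ is the number of characters $\chi=\chi^c$ in the parameter, counted with multiplicity;
- $f_0(\pi)$ is the number of distinct characters $\chi=\chi^c$ that occur with odd multiplicity.

By [FLO, Theorem 6.1], whose archimedean part rests on the appendix by Aizenbud and Lapid, an irreducible representation distinguished by $\mathrm U(p,q)$ satisfies
$$\pi\text{ is Galois invariant}\quad\text{and}\quad |p-q|\le f(\pi).\tag{1.1}$$
The inequality says that the number of pairs $\{\chi,\chi^c\}$ with $\chi\ne\chi^c$ is at most the Witt index $\min(p,q)$.

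Conjecture 6.12 of [FLO] asserts that (1.1) is also sufficient. It is proved there for generic and for unitarizable representations. To our knowledge, the general archimedean case has remained open, even for the quasi-split group. Our main result is the following.

**Theorem 1.1.** *Let $\pi$ be a Galois invariant irreducible representation of $\mathrm{GL}_n(\mathbb C)$. If $|p-q|\le f_0(\pi)$, then $\pi$ is distinguished by $\mathrm U(p,q)$.*

**Corollary 1.2.** *Let $\pi$ be an irreducible representation of $\mathrm{GL}_n(\mathbb C)$.*

*(i) It is distinguished by the quasi-split unitary group if and only if it is Galois invariant.*

*(ii) Suppose that no character $\chi=\chi^c$ is repeated in its parameter, as happens when the infinitesimal character is regular. Then, for every $(p,q)$, it is distinguished by $\mathrm U(p,q)$ if and only if (1.1) holds.*

The conjecture fails for every other non-compact unitary group.

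**Theorem 1.3.** *Condition (1.1) implies distinction by $\mathrm U(p,q)$ for all irreducible $\pi$ if and only if $|p-q|\le1$ or $pq=0$.*

The first counterexample is the representation of $\mathrm{GL}_4(\mathbb C)$ induced from the standard representation of $\mathrm{GL}_2(\mathbb C)$ and its complex conjugate, with the group $\mathrm U(3,1)$. So in the range $f_0(\pi)<|p-q|\le f(\pi)$ both behaviours occur. We do not give a criterion for individual representations in that range, and we do not compute $m_{p,q}(\pi)$ in general.

Let us explain the proof of Theorem 1.1. Periods can be constructed on a standard module by integrating over an orbit. The difficulty is to find one that vanishes on the maximal proper submodule, whose composition factors are governed by Kazhdan–Lusztig polynomials.

The method has a parallel in the work of Arancibia, Mœglin and Renard on Adams–Johnson packets [AMR]. They compute the twisted trace of a Speh representation from a resolution by standard modules indexed by permutations, in which only involutions contribute. They read off the action of the twisting automorphism on each term from its action on one linear form, the Whittaker functional. For an involution $x$ with $r(x)$ transpositions, the eigenvalue is $(-1)^{\ell_\theta(x)-\ell(x)}$, where
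$$\ell_\theta(x)=\tfrac12\big(\ell(x)+r(x)\big)$$
is the $\theta$-length. They then identify $\ell_\theta(x)$, up to a constant, with the dimension of an orbit of $\mathrm{GL}_p\times\mathrm{GL}_q$ on the flag variety.

Here periods play a role similar to that of the Whittaker functional, and Hodge weights to that of the automorphism. At the trivial infinitesimal character, periods form a compactly supported cohomology group of an affine variety. For a standard module this group is computed by the same orbits, and the sign above becomes the Tate twist $\mathbb Q(\ell_\theta(x)-\ell(x))$. It follows that the periods of the standard module indexed by $x$ are pure, with a weight shifted by $r(x)$. When $r(x)=\min(p,q)$, this shift is the largest possible, so no other composition factor can account for the period. It therefore belongs to the Langlands quotient. Character sheaves then allow us to increase $\min(p,q)$, and translation functors to change the infinitesimal character.

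Section 2 collects facts on representations of $G$ and their periods. Section 3 introduces the orbits. Section 4 expresses periods as cohomology, Section 5 computes their weights, and Section 6 compares different signatures. The main result is proved in Section 7, and the counterexamples are given in Section 8.

Several ingredients have antecedents elsewhere. Localization was applied to invariant linear forms by Bien [Bi] and W.-W. Li [Li]. Our periods are twisted traces on Harish-Chandra bimodules, in the sense used for algebras by Etingof and Stryker [ES]. The passage from bimodules to character sheaves through the long intertwining functor appears in [BFO]. The use of weights on these orbits goes back to Lusztig and Vogan [LV], and the $\theta$-length is the rank function studied in [RS] and [In].

## 2. The group $\mathrm{GL}_n(\mathbb C)$ and its representations

### 2.1. Langlands classification

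The characters of $\mathbb C^\times$ are the $\chi_{a,b}(z)=z^a\bar z^{\,b}$ with $a-b\in\mathbb Z$, and $\chi_{a,b}^c=\chi_{b,a}$. We write $\times$ for normalized parabolic induction. For a multiset $\underline\chi$ of $n$ characters, let $M(\underline\chi)$ be their product, taken in an order for which $\mathrm{Re}(a+b)$ decreases. It has a unique irreducible quotient $L(\underline\chi)$, the image of the long intertwining operator. Every irreducible representation arises from exactly one $\underline\chi$; see [Du].

Split $\underline\chi$ into parts $\underline\chi^{(1)},\dots,\underline\chi^{(k)}$ according to the class of $a$ in $\mathbb C/\mathbb Z$. The intertwining operator exchanging two characters from different parts is an isomorphism. Hence
$$L(\underline\chi)=L(\underline\chi^{(1)})\times\dots\times L(\underline\chi^{(k)}).\tag{2.1.1}$$

### 2.2. Integral infinitesimal character

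Let $\mathfrak g=\mathfrak{gl}_n(\mathbb C)$. We identify the complexified Lie algebra of $G$ with $\mathfrak g\oplus\mathfrak g$ by $A\mapsto(A,-{}^t\bar A)$. The complexified Lie algebra of $\mathrm U(n)$ is then the diagonal, and that of $\mathrm U(p,q)$ is
$$\mathfrak h=\{(A,\varepsilon A\varepsilon):A\in\mathfrak g\},\qquad \varepsilon=\mathrm{diag}(1_p,-1_q).$$

Let $W=\mathfrak S_n$, with length $\ell$ and longest element $w_0$, and let $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. Take $\lambda\in\rho+\mathbb Z^n$ with $\lambda_1\ge\dots\ge\lambda_n$, and let $W_\lambda$ be its stabilizer. For $x\in W$, write $M(\lambda,x)$ and $L(\lambda,x)$ for the modules attached to $\{\chi_{\lambda_i,\lambda_{x(i)}}\}$. Their infinitesimal character is $(\lambda,-\lambda)$. Two permutations give the same parameter exactly when they lie in the same double coset of $W_\lambda$.

Let $E$ be the irreducible algebraic representation of $\mathrm{GL}_n$ with extremal weight $\lambda-\rho$. A subscript $1$ or $2$ indicates the factor of $\mathfrak g\oplus\mathfrak g$ through which a representation is regarded. Define two translation functors on Harish-Chandra modules:

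- $\psi_1V$ is the summand of $E_1\otimes V$ with generalized infinitesimal character $\lambda$ for the first factor;
- $\psi_2V$ is the summand of $E^*_2\otimes V$ with generalized infinitesimal character $-\lambda$ for the second factor.

We use the following standard facts. See [BG] and [Vo, Chapter 7], together with the Kazhdan–Lusztig conjecture [BB] for (ii).

**Proposition 2.1.** *Suppose that $x$ and $y$ are longest in their double cosets under $W_\lambda$.*

*(i) We have $\psi_2\psi_1L(\rho,x)=L(\lambda,x)$.*

*(ii) The multiplicity of $L(\lambda,y)$ in $M(\lambda,x)$ is $P_{x,y}(1)$, where $P_{x,y}$ is the Kazhdan–Lusztig polynomial.*

### 2.3. Periods

For a module $V$ over $\mathfrak g\oplus\mathfrak g$, put $V_{\mathfrak h}=V/\mathfrak hV$. Let $V$ be the Harish-Chandra module of $\pi$. By the automatic continuity theorem for symmetric subgroups ([BaD], [BrD]), the periods of $\pi$ are the linear forms on $V$ invariant under $\mathfrak h$ and $\mathrm U(p)\times\mathrm U(q)$. The latter group is connected, so
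$$m_{p,q}(\pi)=\dim V_{\mathfrak h}.\tag{2.3.1}$$

The next result comes from the meromorphic continuation of the integral over an open orbit ([BrD], [CD]; see [FLO, §6]).

**Proposition 2.2.** *If the irreducible representations $\pi_j$ are distinguished by $\mathrm U(p_j,q_j)$, then $\pi_1\times\dots\times\pi_k$ is distinguished by $\mathrm U(\sum p_j,\sum q_j)$.*

**Lemma 2.3.** *If $x$ is longest in $W_\lambda xW_\lambda$, then $m_{p,q}(L(\lambda,x))\ge m_{p,q}(L(\rho,x))$.*

*Proof.* Let $S$ be the antipode of $U(\mathfrak g)$. For $u\in U(\mathfrak g)$, the element $u\otimes1-1\otimes\mathrm{Ad}(\varepsilon)S(u)$ lies in $\mathfrak h\,U(\mathfrak g\oplus\mathfrak g)$. Taking $u$ central, we see that a module with generalized infinitesimal character $(\lambda,\mu)$ has no $\mathfrak h$-coinvariants unless $\mu\in-W\lambda$.

Put $L=L(\rho,x)$ and $V=\psi_1L$. By Proposition 2.1(i), $V\ne0$ and $\psi_2V=L(\lambda,x)$. The other summands of $E_2^*\otimes V$ have no coinvariants. The action of $\varepsilon$ on $E^*$ is an isomorphism of $\mathfrak h$-modules $E_1^*\simeq E_2^*$. Thus
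$$L(\lambda,x)_{\mathfrak h}=(E_2^*\otimes V)_{\mathfrak h}\simeq(E_1^*\otimes V)_{\mathfrak h}.$$
The inclusion $V\subset E_1\otimes L$ gives by adjunction a non-zero map $E_1^*\otimes V\to L$. It is surjective because $L$ is irreducible, so it is surjective on coinvariants. $\square$

## 3. Beilinson–Bernstein parameters

### 3.1. The group $\mathrm{GL}_n(\mathbb C)$

From here to the end of Section 6, we also regard $G$ as a complex algebraic group. Let $\mathcal B$ be its flag variety, of dimension $N=n(n-1)/2$, and let $X=\mathcal B\times\mathcal B$. The orbits of the diagonal $G$ on $X$ are
$$O_w=\{(B_1,B_2):\mathrm{pos}(B_1,B_2)=w\},\qquad d_w=\dim O_w=N+\ell(w).$$
They are simply connected, and the inclusions $j_w:O_w\to X$ are affine.

Let $U_0$ be the quotient of $U(\mathfrak g\oplus\mathfrak g)$ defined by the infinitesimal character of the trivial representation. By [BB], we have $U_0=\Gamma(X,\mathcal D_X)$, and global sections give an equivalence between quasi-coherent $\mathcal D_X$-modules and $U_0$-modules.

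The irreducible Harish-Chandra modules correspond to the minimal extensions $\mathcal L_w$ of the trivial connections on the $O_w$. These are regular holonomic, and their de Rham complexes are the intersection complexes $\mathrm{IC}_w$; see [HTT]. The Langlands parameter attached to $O_w$ has differential $(\rho,w\rho)=(\rho,-ww_0\rho)$. In particular,
$$L(\rho,x)=\Gamma(X,\mathcal L_{xw_0})\qquad\text{for every involution }x.\tag{3.1.1}$$
Other conventions may conjugate $x$ by $w_0$. This does not matter below, where only its cycle type enters the conclusions.

### 3.2. The group $\mathrm U(p,q)$ and the $\theta$-length

Let $K=\mathrm{GL}_p\times\mathrm{GL}_q$ be the centralizer of $\varepsilon$. Its flag variety has dimension
$$N_K=\frac{p(p-1)+q(q-1)}2=\frac N2+\frac{(p-q)^2-n}4.$$
Put
$$Y_x=\{B\in\mathcal B:\mathrm{pos}(B,\varepsilon B)=x\}.$$

The $K$-orbits on $\mathcal B$ are parametrized by signed involutions ([Ya]; see [AMR, §4]). Every flag has an adapted basis $e_1,\dots,e_n$ such that, for some involution $x$,
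$$\varepsilon e_i=e_{x(i)}\ \text{ if }x(i)\ne i,\qquad \varepsilon e_i=\eta_ie_i\ \text{ if }x(i)=i,$$
where $\eta_i=\pm1$ and $\sum\eta_i=p-q$. The pairs $(x,\eta)$ classify the orbits, and the orbit $(x,\eta)$ lies in $Y_x$.

Thus $Y_x$ is empty unless $x$ is an involution with $r=r(x)\le\min(p,q)$. In that case it consists of $\binom{n-2r}{p-r}$ orbits.

**Lemma 3.1.** *Let $Q$ be a $K$-orbit in $Y_x$. Then $\dim Q=N_K+\ell_\theta(x)$. Moreover, $H^i_c(Q,\mathbb Q)=0$ for $i<\ell(x)$, and*
$$H_c^{\ell(x)}(Q,\mathbb Q)\simeq\mathbb Q\big(\ell_\theta(x)-\ell(x)\big)$$
*as a Hodge structure.*

*Proof.* Take $B\in Q$ and a basis as above. Write $B=TU$, with $T$ diagonal in this basis. The stabilizer of $B$ in $K$ is $T^\varepsilon\ltimes(U\cap\varepsilon U\varepsilon)^\varepsilon$. Here $T^\varepsilon=\{t:t_i=t_{x(i)}\}$ is a torus of dimension $n-r$.

The Lie algebra of $U\cap\varepsilon U\varepsilon$ has dimension $N-\ell(x)$. The involution $\mathrm{Ad}(\varepsilon)$ permutes its root spaces, and preserves the one indexed by $i<j$ exactly when $x$ fixes $i$ and $j$. Its trace is therefore
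$$\sum_{i<j}\eta_i\eta_j=\tfrac12\big((p-q)^2-n+2r\big).$$
So the stabilizer has dimension
$$n-r+\frac{N-\ell(x)}2+\frac{(p-q)^2-n+2r}4=n+N_K-\ell_\theta(x).$$
Since $\dim K=n+2N_K$, this gives the dimension formula, which is the one used in [AMR].

The map $K/T^\varepsilon\to Q$ has affine spaces as fibres, so it induces an isomorphism on cohomology. Choose a maximal torus $T_K$ of $K$ containing $T^\varepsilon$. Then $K/T^\varepsilon$ is a principal $(\mathbb C^\times)^r$-bundle over $K/T_K$, and $K/T_K$ has the cohomology of the flag variety of $K$. By the Leray spectral sequence, the highest non-zero cohomology group of $Q$ is
$$H^{2N_K+r}(Q,\mathbb Q)=\mathbb Q(-N_K-r).$$
By Poincaré duality, the lowest non-zero group with compact supports lies in degree $2\ell_\theta(x)-r=\ell(x)$. It equals $\mathbb Q(r-\ell_\theta(x))=\mathbb Q(\ell_\theta(x)-\ell(x))$. $\square$

The orbits in $Y_x$ all have the same dimension, so each is open and closed in $Y_x$.

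## 4. Periods and cohomology of the open orbit

For $g\in G$, put
$$Z_g=\{(B_1,B_2)\in X:\mathrm{pos}(B_2,gB_1)=w_0\}.$$
This is an affine open subset of $X$, isomorphic to $G/T$. The set $Z=Z_\varepsilon$ is the open orbit of the group $\mathbf H=\{(h,\varepsilon h\varepsilon):h\in G\}$, whose Lie algebra is $\mathfrak h$.

The space $\omega(Z)$ of algebraic forms of top degree on $Z$ is a right module over $\mathcal D(Z)$, hence over $U_0$. It contains an $\mathbf H$-invariant volume form $\omega_0$.

**Lemma 4.1.** *The map $u\mapsto\omega_0u$ induces an isomorphism $U_0/\mathfrak hU_0\simeq\omega(Z)$.*

*Proof.* Let $\int:\omega(Z)\to\mathbb C$ be the $\mathbf H$-invariant linear form with $\int\omega_0=1$. It vanishes on Lie derivatives along elements of $\mathfrak h$. Every vector field on $Z$ is a sum of fields $\phi\xi$ with $\phi\in\mathcal O(Z)$ and $\xi\in\mathfrak h$, and $\mathrm{Lie}_{\phi\xi}\,\omega=\mathrm{Lie}_\xi(\phi\omega)$. Hence $\int$ vanishes on all Lie derivatives.

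The pairing $(\phi,\omega)\mapsto\int\phi\omega$ between $\mathcal O(Z)$ and $\omega(Z)$ is therefore invariant under $\mathfrak g\oplus\mathfrak g$. By Schur orthogonality, it puts the $\mathbf H$-isotypic components, which are finite-dimensional, in perfect duality.

The orthogonal of $\omega_0U_0$ is a $U_0$-submodule of $\mathcal O(Z)$ that does not contain $1$. We claim that it is zero. Let $j:Z\to X$ be the inclusion. A non-zero submodule of $\mathcal O(Z)$ is the space of sections of a non-zero $\mathcal D_X$-submodule of $j_*\mathcal O_Z$. Such a submodule meets $\mathcal O_X$ non-trivially, so it contains $\mathcal O_X$, which is simple. Its sections then include $1$. This proves the claim. Since $\omega_0U_0$ is $\mathbf H$-stable, it is all of $\omega(Z)$.

For injectivity, use $\mathfrak g\oplus\mathfrak g=\mathfrak h\oplus(\mathfrak g\oplus0)$. It shows that, as an $\mathbf H$-module, $U_0/\mathfrak hU_0$ is a quotient of a central reduction of $U(\mathfrak g)$. By Kostant's theorem [Ko], that reduction has the same finite multiplicities as $\mathcal O(G/T)\simeq\omega(Z)$. The surjection onto $\omega(Z)$ is thus bijective. $\square$

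**Proposition 4.2.** *For every involution $x$,*
$$m_{p,q}(L(\rho,x))=\dim H^0_c(Z,\mathrm{IC}_{xw_0}).$$

*Proof.* Put $w=xw_0$ and $V=\Gamma(X,\mathcal L_w)$. Localization gives $\mathcal L_w(Z)=\mathcal D(Z)\otimes_{U_0}V$. By Lemma 4.1,
$$V_{\mathfrak h}=\omega(Z)\otimes_{U_0}V=\omega(Z)\otimes_{\mathcal D(Z)}\mathcal L_w(Z).$$
Since $Z$ is affine, the last space is the top algebraic de Rham cohomology of $\mathcal L_w$ on $Z$. By the comparison theorem for regular holonomic modules, it is $H^0(Z,\mathrm{IC}_w)\otimes\mathbb C$, where $\mathrm{IC}_w$ is normalized to be perverse. By Verdier duality, this has the same dimension as $H^0_c(Z,\mathrm{IC}_w)$. We conclude by (2.3.1) and (3.1.1). $\square$

## 5. Weights of the periods

We work with mixed Hodge modules [Sa]. The module $\mathrm{IC}_w$ is pure of weight $d_w$. Put $\nabla_w=Rj_{w*}\mathbb Q[d_w]$. There is an exact sequence
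$$0\to\mathrm{IC}_w\to\nabla_w\to R_w\to0,\tag{5.0.1}$$
in which $R_w$ has weights greater than $d_w$. The graded piece of $R_w$ of weight $k$ is a sum of modules $\mathrm{IC}_y\otimes A$, where $A$ is a pure Hodge structure of weight $k-d_y$.

Since $Z$ is affine, $H^i_c(Z,\mathcal F)=0$ for $i<0$ and $\mathcal F$ perverse [BBD, §4.1]. Hence the functor
$$\Phi=H^0_c(Z,\,\cdot\,),$$
from mixed Hodge modules on $X$ to mixed Hodge structures, is left exact.

### 5.1. Standard modules

**Proposition 5.1.** *Let $w\in W$ and $x=ww_0$. Then $\Phi(\nabla_w)=0$ unless $x$ is an involution with $r=r(x)\le\min(p,q)$. In that case, $\Phi(\nabla_w)$ has dimension $\binom{n-2r}{p-r}$ and is pure of weight $d_w-r$.*

*Proof.* Define convolution on $X$ by $\mathcal F*\mathcal G=R\mathrm{pr}_{13!}(\mathrm{pr}_{12}^*\mathcal F\otimes\mathrm{pr}_{23}^*\mathcal G)$. We first check that
$$Rj_{w*}\mathbb Q*j_{w_0!}\mathbb Q\simeq j_{x!}\mathbb Q\,[-2\ell(w)](-\ell(w)).\tag{5.1.1}$$

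We have $w_0=w^{-1}x$ with lengths adding, so $j_{w_0!}\mathbb Q=j_{w^{-1}!}\mathbb Q*j_{x!}\mathbb Q$. Up to a shift, the complexes $Rj_{w*}\mathbb Q$ and $j_{w^{-1}!}\mathbb Q$ are inverse to each other under convolution [BBM, §2]. So the left side of (5.1.1) has zero stalks outside $O_x$.

Now let $(B_1,B_3)\in O_x$. By comparing lengths, the $B_2$ opposite to $B_3$ with $\mathrm{pos}(B_1,B_2)\le w$ are exactly those with $\mathrm{pos}(B_1,B_2)=w$. They form a bundle over $O_x$ whose fibres are affine spaces of dimension $\ell(w)$. This gives the shift and the twist in (5.1.1).

Project $Z$ to its first factor. By base change, the direct image with compact supports of $\nabla_w|_Z$ is the pull-back of $\nabla_w*j_{w_0!}\mathbb Q$ under $B\mapsto(B,\varepsilon B)$. Since $d_w-2\ell(w)=\ell(x)$, we obtain
$$\Phi(\nabla_w)\simeq H_c^{\ell(x)}(Y_x,\mathbb Q)(-\ell(w)).$$
By Lemma 3.1, each orbit in $Y_x$ contributes one copy of $\mathbb Q(\ell_\theta(x)-N)$. Its weight is $2N-\ell(x)-r=d_w-r$. $\square$

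### 5.2. Irreducible modules

**Theorem 5.2.** *If $x$ is an involution with $r(x)=\min(p,q)$, then $m_{p,q}(L(\rho,x))=1$.*

*Proof.* Put $r=\min(p,q)$ and $w=xw_0$. For every $y\in W$, left exactness gives $\Phi(\mathrm{IC}_y)\subset\Phi(\nabla_y)$. By Proposition 5.1, all weights of $\Phi(\mathrm{IC}_y)$ are therefore at least $d_y-r$.

It follows that $\Phi$ takes the graded piece of $R_w$ of weight $k$ to a Hodge structure with weights at least $k-r$. Only values $k>d_w$ occur. By left exactness again, all weights of $\Phi(R_w)$ are greater than $d_w-r$.

On the other hand, $\Phi(\nabla_w)$ is one-dimensional of weight $d_w-r$. So the map $\Phi(\nabla_w)\to\Phi(R_w)$ is zero. By (5.0.1), $\Phi(\mathrm{IC}_w)=\Phi(\nabla_w)$. We conclude by Proposition 4.2. $\square$

## 6. Change of signature

We recall a result of Lusztig. Consider the maps
$$G\xleftarrow{\ \alpha\ }G\times\mathcal B\xrightarrow{\ \beta\ }X,\qquad \alpha(g,B)=g,\quad\beta(g,B)=(B,gB),$$
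and put $\mathrm{CH}=R\alpha_!\beta^*$ and $d=n^2$.

The Grothendieck–Springer sheaf $\mathrm{CH}(j_{1!}\mathbb Q)[d]$ decomposes as $\bigoplus_\tau\tau\otimes\mathcal S_\tau$, where $\tau$ runs over the irreducible representations of $W$. Here $\mathcal S_\tau$ is the intersection complex of the local system defined by $\tau$ on the regular semisimple set.

The composition factors of the perverse cohomology sheaves of the $\mathrm{CH}(j_{y!}\mathbb Q)$, $y\in W$, are the unipotent character sheaves. For $G=\mathrm{GL}_n$, these are exactly the $\mathcal S_\tau$ [Lu, §§2, 4, 11, 18].

Let $g\in G$ be semisimple, and let $W_g$ be the Weyl group of its centralizer. The variety $\mathcal B^g$ is a disjoint union of flag varieties, indexed by the cosets of $W_g$ in $W$. Its $H^0$ is the corresponding permutation representation, and its $H^1$ vanishes. Hence
$$\dim\mathcal H^{-d}(\mathcal S_\tau)_g=\dim\tau^{W_g},\qquad \mathcal H^{1-d}(\mathcal S_\tau)_g=0.\tag{6.0.1}$$

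**Proposition 6.1.** *For an involution $x$, the number $m_{p,q}(L(\rho,x))$ is a non-decreasing function of $\min(p,q)$.*

*Proof.* Put $w=xw_0$, and let $\mathcal Z\subset G\times X$ be the open set whose fibre over $g$ is $Z_g$. The projection $\mathcal Z\to G$ is affine, because $(g,B_1,B_2)\mapsto(g,B_2,gB_1)$ identifies $\mathcal Z$ with $G\times O_{w_0}$. The projection $\mathcal Z\to X$ is smooth of relative dimension $d$, so the pull-back of $\mathrm{IC}_w[d]$ to $\mathcal Z$ is perverse.

Let $C$ be its direct image with compact supports on $G$. By [BBD, §4.1], $C$ has no perverse cohomology in negative degrees. Put $P={}^p\mathcal H^0(C)$. A complex on $G$ concentrated in perverse degrees at least $1$ has ordinary cohomology only in degrees at least $1-d$. Hence
$$\mathcal H^{-d}(P)_g=\mathcal H^{-d}(C)_g=H^0_c(Z_g,\mathrm{IC}_w).\tag{6.0.2}$$

By base change, $C=\mathrm{CH}(\mathrm{IC}_w*j_{w_0!}\mathbb Q)[d]$. The complex $\mathrm{IC}_w*j_{w_0!}\mathbb Q$ is $G$-equivariant, so it lies in the triangulated category generated by the $j_{y!}\mathbb Q$. All composition factors of $P$ are therefore among the $\mathcal S_\tau$. Let $c_\tau\ge0$ be the multiplicity of $\mathcal S_\tau$ in $P$. It does not depend on $(p,q)$.

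By (6.0.1) and induction on the length, a perverse sheaf with composition factors among the $\mathcal S_\tau$ has zero stalk in degree $1-d$ at a semisimple element $g$. The stalk in degree $-d$ at $g$ is thus an exact functor on these sheaves. Taking $g=\varepsilon$ in (6.0.2), and using Proposition 4.2, we find
$$m_{p,q}(L(\rho,x))=\sum_\tau c_\tau\dim\tau^{\mathfrak S_p\times\mathfrak S_q}=\sum_{k=0}^{\min(p,q)}c_{(n-k,k)}.$$
The last equality is Young's rule. $\square$

## 7. Proof of the main result

### 7.1. Trivial infinitesimal character

Let $x$ be an involution, and put $r=r(x)$. By Theorem 5.2, $L(\rho,x)$ is distinguished by $\mathrm U(n-r,r)$. By Proposition 6.1, it is distinguished by $\mathrm U(p,q)$ whenever $\min(p,q)\ge r$. In other words,
$$m_{p,q}(L(\rho,x))\ne0\quad\text{if }|p-q|\text{ is at most the number of fixed points of }x.\tag{7.1.1}$$

### 7.2. Integral infinitesimal character

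Suppose that $\pi$ is Galois invariant, and that the characters $\chi_{a,b}$ of its parameter all have the same $a$ modulo $\mathbb Z$. Twisting by a power of $|\det|$ changes neither the periods nor $f_0$. So we may assume that $\pi=L(\lambda,x)$, with $\lambda$ as in Section 2.2 and $x$ longest in its double coset.

The Galois conjugate of $\pi$ is $L(\lambda,x^{-1})$, and $x^{-1}$ is also longest in its double coset. Hence $x$ is an involution.

Let $I$ be a maximal interval of indices on which $\lambda$ is constant, with value $a$. The set $I'=\{i\in I:x(i)\in I\}$ is stable under $x$. Its cardinality is the multiplicity of $\chi_{a,a}$ in the parameter. Since $x$ is longest, it is decreasing on $I$, so it reverses the order of $I'$. It thus has one fixed point in $I$ if $|I'|$ is odd, and none otherwise.

So $x$ has exactly $f_0(\pi)$ fixed points. Theorem 1.1 for $\pi$ now follows from (7.1.1) and Lemma 2.3.

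### 7.3. Reduction to the integral case

Let $\pi$ be any Galois invariant irreducible representation. Write $\pi=\pi_1\times\dots\times\pi_k$ as in (2.1.1), with $\pi_j$ a representation of $\mathrm{GL}_{n_j}(\mathbb C)$. The characters $\chi_{a,b}$ and $\chi_{b,a}$ lie in the same part, since $a-b\in\mathbb Z$. So each $\pi_j$ is Galois invariant, and $f_0(\pi)=\sum f_0(\pi_j)$.

Suppose that $|p-q|\le f_0(\pi)$. Since $p-q\equiv f_0(\pi)\pmod 2$, we can write $p-q=\sum\delta_j$ with
$$|\delta_j|\le f_0(\pi_j),\qquad\delta_j\equiv f_0(\pi_j)\equiv n_j\pmod2.$$
Define $(p_j,q_j)$ by $p_j+q_j=n_j$ and $p_j-q_j=\delta_j$. By Section 7.2, $\pi_j$ is distinguished by $\mathrm U(p_j,q_j)$. Proposition 2.2 then shows that $\pi$ is distinguished by $\mathrm U(p,q)$. This proves Theorem 1.1. $\square$

For Corollary 1.2, necessity is (1.1). If $|p-q|\le1$, then $|p-q|\le f_0(\pi)$ by parity, which gives (i). Under the hypothesis of (ii), we have $f_0(\pi)=f(\pi)$. $\square$

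## 8. The other unitary groups

We now prove Theorem 1.3. The case $|p-q|\le1$ is Corollary 1.2(i). If $pq=0$, condition (1.1) says that every character of the parameter is trivial on the unit circle. Then $\pi$ has a $\mathrm U(n)$-fixed vector, and so it is distinguished.

It remains to give a counterexample when $q\ge1$ and $p\ge q+2$. Below, $|z|$ is the usual modulus.

### 8.1. An irreducible induced representation

Let $\sigma$ be the standard representation of $\mathrm{GL}_2(\mathbb C)$ on $\mathbb C^2$, and let $\bar\sigma$ be its complex conjugate.

**Lemma 8.1.** *The representation $\pi_0=\sigma\times\bar\sigma$ of $\mathrm{GL}_4(\mathbb C)$ is irreducible. Its parameter is $\{z|z|,\ \bar z|z|,\ |z|^{-1},\ |z|^{-1}\}$.*

*Proof.* In the Grothendieck group,
$$\sigma=\chi_{\frac32,\frac12}\times\chi_{-\frac12,-\frac12}-\chi_{\frac32,-\frac12}\times\chi_{-\frac12,\frac12},$$
and $\bar\sigma$ is given by the conjugate formula.

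Take $\lambda=(\frac32,\frac12,-\frac12,-\frac12)$. The longest elements of the double cosets of $W_\lambda$ are
$$1243,\quad1432,\quad2143,\quad2431,\quad4132,\quad4231,\quad4321.$$
Write $M_x=M(\lambda,x)$ and $L_x=L(\lambda,x)$. Multiplying the two formulas gives
$$\pi_0=M_{2143}-M_{2431}-M_{4132}+M_{4321}.$$

In $\mathfrak S_4$, we have $P_{x,y}=1$ for all $x\le y$, with two families of exceptions: $y=4231$ with $x\le2143$, and $y=3412$ with $x\le1324$. In these cases $P_{x,y}(1)=2$. Proposition 2.1(ii) therefore gives
$$\begin{aligned}
M_{2143}&=L_{2143}+L_{2431}+L_{4132}+2L_{4231}+L_{4321},\\
M_{2431}&=L_{2431}+L_{4231}+L_{4321},\\
M_{4132}&=L_{4132}+L_{4231}+L_{4321},\\
M_{4321}&=L_{4321}.
\end{aligned}$$
Hence $\pi_0=L_{2143}$, which has the stated parameter. $\square$

### 8.2. Vanishing of the periods

Put $s_0=0$, and choose distinct non-zero real numbers $s_1,\dots,s_{p-3}$. Define
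$$\pi_k=\frac z{|z|}|z|^{is_k}\times\frac{\bar z}{|z|}|z|^{is_k}\quad(1\le k\le q-1),\qquad \pi_k=|z|^{is_k}\quad(q\le k\le p-3).$$
These are irreducible unitary representations of $\mathrm{GL}_2(\mathbb C)$ and $\mathrm{GL}_1(\mathbb C)$ respectively. Set
$$\pi=\pi_0\times\pi_1\times\dots\times\pi_{p-3}.$$
This is a representation of $\mathrm{GL}_{p+q}(\mathbb C)$. It is irreducible by Lemma 8.1 and (2.1.1). It is Galois invariant, with $f(\pi)=2+(p-q-2)=p-q$. So it satisfies (1.1).

**Proposition 8.2.** *The representation $\pi$ is not distinguished by $H=\mathrm U(p,q)$.*

*Proof.* The representation $\pi$ is induced from a finite-dimensional representation $\Sigma$ of the parabolic subgroup of type $(2,2,1,\dots,1)$. The group $H$ has finitely many orbits on the corresponding variety of flags.

Suppose that $\pi$ has a non-zero period. By Bruhat's estimate for invariant distributions [Br], there are a flag $y$ and an integer $m\ge0$ such that
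$$\Sigma_y\otimes\xi\otimes\mathrm{Sym}^m(\mathcal N_y^*)\tag{8.2.1}$$
has a non-zero linear form invariant under the stabilizer $H_y$. Here $\Sigma_y$ is the fibre at $y$ of the bundle defined by $\Sigma$, $\mathcal N_y$ is the real normal space to the orbit, and $\xi$ is a product of real powers of modulus characters.

By the normal form for a flag in a Hermitian space, there are a basis $e_1,\dots,e_n$ adapted to $y$ and an involution $\iota$ such that $\langle e_i,e_j\rangle\ne0$ exactly when $j=\iota(i)$. Group the indices into consecutive blocks, one for each $\pi_k$. Let $V_k$ be the span of the $k$-th block.

*The spaces $V_k$ are mutually orthogonal.* Suppose that $j=\iota(i)$, with $i$ and $j$ in different blocks $k$ and $l$. For $t>0$, multiplying $e_i$ by $t$ and $e_j$ by $t^{-1}$ defines an element of $H_y$. This one-parameter group has real exponents on $\xi$ and on $\mathcal N_y$. All its exponents on $\Sigma_y$ have imaginary part $s_k-s_l\ne0$. This contradicts the existence of the invariant form.

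So the $V_k$ are non-degenerate and mutually orthogonal. The coarser flag that they define lies in an open $H$-orbit and has stabilizer $\prod\mathrm U(V_k)$. Consequently, $y$ is given by flags $y_k$ in the $V_k$, and
$$H_y=\prod_k\mathrm U(V_k)_{y_k},\qquad\mathcal N_y=\bigoplus_k\mathcal N_{y_k}.$$

*For $1\le k\le q-1$, the space $V_k$ has signature $(1,1)$.* Otherwise $V_k$ is definite, and $\mathcal N_{y_k}=0$. The circle group acting by scalars on the line $y_k$, and trivially on its orthogonal complement, then acts on (8.2.1) by a non-trivial character. This is impossible.

*The space $V_0$ has signature $(2,2)$.* Suppose not, so that its Witt index is at most $1$. The flag $y_0$ is a plane $D\subset V_0$, and the factor of $\Sigma_y$ coming from $\pi_0$ is $D\otimes\overline{V_0/D}$.

If $D$ is non-degenerate, then $\mathcal N_{y_0}=0$. The circle group acting by scalars on $D$, and trivially on $D^\perp$, acts on (8.2.1) by a non-trivial character. This is again impossible.

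If $D$ is degenerate, its radical is a line. We may choose the basis of $V_0$ so that $D=\mathbb Ce_1\oplus\mathbb Ce_2$, with $e_1$ and $e_4$ forming a hyperbolic pair, and $e_2$, $e_3$ anisotropic and orthogonal to the other basis vectors. The orbit of $D$ is the real hypersurface of degenerate planes, so $\mathcal N_{y_0}$ is a real line. The stabilizer of $D$ contains:

- the circle group that multiplies $e_2$ by a scalar and fixes $e_1,e_3,e_4$;
- for each $c\in\mathbb C$, a unipotent element that fixes $e_1$ and $e_3$, sends $e_2$ to $e_2+ce_1$, and fixes $e_4$ modulo $D$.

These elements act trivially on $V_0/D$, on $\xi$ and on $\mathcal N_y$. So they act on (8.2.1) only through the factor $D$. A linear form on $D$ invariant under the circle group vanishes on $e_2$. One invariant under the unipotent elements vanishes on $e_1$. Hence (8.2.1) has no non-zero invariant form, a contradiction.

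The spaces $V_0,\dots,V_{q-1}$ therefore contribute $2+(q-1)=q+1$ negative directions to a Hermitian space of signature $(p,q)$. This is impossible, so $\pi$ has no non-zero period. $\square$

This completes the proof of Theorem 1.3.
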